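\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{nothing}[thm]{}
\theoremstyle{remark}
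\newtheorem{rem}[thm]{Remark}
\newcommand{\Step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}

\title[Lines and del Pezzo varieties]{Lines and del Pezzo varieties\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective $n$-fold in positive characteristic with $-K_X\sim (n-1)L$ for an ample divisor $L$. We prove that $(X,L)$ is a del Pezzo variety, and hence is quasi-$F$-split, whenever $L^n\geq 3$. No hypothesis on the cohomology of $L$ is needed. We also prove that general ladders of smooth del Pezzo varieties of every degree are smooth.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. In characteristic zero, the study of Fano varieties of large index starts from Kodaira vanishing. This vanishing can fail for smooth Fano varieties over $k$ \cite{Tot19}, and even $H^1(X,\MO_X)$ can be nonzero \cite{WW26}. It does hold for smooth projective varieties that are \textit{quasi-$F$-split} in the sense of Yobuko \cite{Yob19}.

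Kawakami and Tanaka \cite[Theorem A]{KT24} proved that smooth del Pezzo varieties are quasi-$F$-split and that their general ladders are normal. They use the following definition, which goes back to Fujita.

\begin{dfn}\label{d dP}
A \textit{smooth del Pezzo variety} is a smooth projective $n$-fold $X$ together with an ample divisor $L$ such that
\begin{enumerate}
\item $-K_X\sim (n-1)L$,
\item $h^0(X,L)=n+L^n-1$, and
\item $H^i(X,mL)=0$ for $0<i<n$ and $m\in\Z$.
\end{enumerate}
Its \textit{degree} is $L^n$.
\end{dfn}

Conditions (2) and (3) follow from (1) in characteristic zero \cite{Fuj80} and in dimension at most three \cite{Meg98}; see \cite[Remarks 1.2 and 2.8]{KT24}. In higher dimension over $k$, the results of \cite{Fuj82} and \cite{KT24} start from the assumption that $L$ has many sections. Our first theorem removes (2) and (3) in degree at least three.

\begin{theo}\label{thmA}
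Let $X$ be a smooth projective variety of dimension $n\geq 4$ over $k$, and let $L$ be an ample divisor with $-K_X\sim(n-1)L$ and $L^n\geq 3$. Then $(X,L)$ is a del Pezzo variety. More precisely:
\begin{enumerate}
\item If $L^n\geq 4$, then $X$ is $F$-split.
\item If $L^n=3$, then $|L|$ embeds $X$ as a cubic hypersurface.
\end{enumerate}
\end{theo}

A \textit{general ladder} of $(X,L)$ is a sequence $X=X_n\supset X_{n-1}\supset\cdots\supset X_1$ of varieties in which $X_i$ is a general member of $|L|_{X_{i+1}}|$. The next theorem strengthens \cite[Theorem A]{KT24} in both its hypothesis and its conclusion.

\begin{theo}\label{thmB}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over $k$, and let $L$ be an ample divisor with $-K_X\sim(n-1)L$. If $n\geq 4$ and $L^n\leq 2$, assume also {\rm (2)} and {\rm (3)} of Definition \ref{d dP}. Then $(X,L)$ has a general ladder, and every $X_i$ is smooth and $2$-quasi-$F$-split.
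\end{theo}

\begin{rem}
One would like to have (1) $\Rightarrow$ (2), (3) in all degrees. We have not been able to prove or disprove this when $n\geq4$ and $L^n\leq 2$. Nearly all of this paper concerns Theorem \ref{thmA}. Theorem \ref{thmB} follows from it and \cite{KT24} by a short additional argument.
\end{rem}

\subsection{Sketch of proof of Theorem \ref{thmA}}
We recover the classical projection from a line without knowing that $L$ has any sections. By Mori's theorem, $X$ is covered by rational curves of $L$-degree one, which we call lines. Assume $\rho(X)=1$, and let $\wh X$ be the blowup of a general line $\ell$, with exceptional divisor $E$.

\subsubsection{Nefness}
The main point is that $H=L-E$ is nef (Theorem \ref{t nef}). The lines meeting $\ell$ sweep out a divisor $D$. We bound $\mult_\ell D$ from below by counting bisecant lines, and from above by deforming curves inside $D$. Since generic smoothness is unavailable, the space of lines might be nonreduced and $\ell$ might not be free. We deal with this by a local inequality that is valid for obstructed curves (Lemma \ref{l local}).

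Two ingredients come from earlier work. The comparison of degrees with multiplicities along covering families of curves is in the spirit of Kachi--Koll\'ar \cite{KK00}. The bound on singular lines (Lemma \ref{l singular}) is due to Kebekus \cite{Keb02}.

\subsubsection{Splittings and sections}
We have $H^n=L^n-3$ and $K_{\wh X}+E\sim-(n-1)H$. If $L^n\geq4$, then $H$ is big, and a Frobenius splitting of the toric variety $E$ extends to $\wh X$. If $L^n=3$, then $H$ gives a fibration in conics with bisection $E$, and we obtain sections of $H$ by descent from $E$.

\section{Preliminaries}

\subsection{Notation and terminology}\label{ss notation}
\begin{enumerate}
\item Our theorems are insensitive to extending $k$, so we take $k$ uncountable. A point of a variety is \textit{general} if it is generic over a countable algebraically closed field of definition of the objects fixed before it.
\item We often omit pullbacks of divisors from the notation. Given an ample divisor $L$ and a subvariety $Y$, we set $\deg Y:=L^{\dim Y}\cdot Y$.
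\item We use the refined intersection products of \cite{Ful98}. A zero-dimensional product is a sum of \textit{contributions} of the connected components of its support. By \cite[Theorem 12.1]{Ful98}, a contribution is nonnegative if the normal bundle is trivial on that component, and positive if it is a direct sum of copies of an ample line bundle. An isolated point on a Cohen--Macaulay scheme contributes its length.
\end{enumerate}

\subsection{A criterion for bigness}
We use the following theorem of de Fernex--K\"uronya--Lazarsfeld \cite{dFKL07}, proved over arbitrary fields in \cite[Theorem B]{Mur21}. A divisor $B$ on a projective variety is ample if, for some very ample $B'$, the asymptotic cohomology $\wh h^i(B-tB')$ vanishes for all $i>0$ and all small $t\geq0$.

\begin{lem}\label{l big}
Let $Y$ be a projective variety of dimension $r\geq2$ and $L$ an ample divisor. Let $\fa$ be an ideal sheaf with $\dim\MO_Y/\fa\leq1$ and $H^1(\fa^j/\fa^{j+1}\otimes \MO_Y(mL))=0$ for $0\leq j\leq m$. Set $A:=L-E$ on the blowup of $\fa$, where $E$ is the exceptional divisor. If $A$ is not big, then $A^r\leq0$, and the inequality is strict unless $A$ is nef.
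\end{lem}

\begin{proof}
Take a rational number $0<t\leq1$ and a large divisible $m$. Then $H^i(m(L-tE))=H^i(Y,\fa^{tm}(mL))$. This vanishes for $i\geq2$. For $i=1$ it is the cokernel of
\[
H^0(Y,mL)\to H^0(Y,\MO_Y/\fa^{tm}\otimes\MO_Y(mL)).
\]
By assumption the target surjects onto the one for any smaller $t$. Hence $\wh h^1(L-tE)$ is nondecreasing in $t$, and $0=\vol(A)=A^r+\wh h^1(A)$. If $A^r=0$, then all higher asymptotic cohomology vanishes on the cone spanned by $L$ and $A$. This cone contains a very ample class, so $L-tE$ is ample for $0<t<1$.
\end{proof}

Note that $A$ is not big if the blowup is covered by integral curves of nonpositive $A$-degree. For the ideal of distinct points $x_i$ we have $A^r=\deg Y-\sum\mult_{x_i}Y$. For a subscheme of length two in the smooth locus we have $A^r=\deg Y-2$.

\subsection{Rational curves on divisors}

\begin{lem}\label{l deform}
Let $G$ be an effective divisor on a smooth projective $n$-fold $X$.
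\begin{enumerate}
\item Let $f\colon C\to G$ be a stable map of genus zero such that the image of each component meets the smooth locus of $G$. Then every component of its deformation space in $G$ has dimension at least $-K_G\cdot C+\dim G-3$.
\item Assume $-K_X\equiv(n-1)L$ and $G\equiv aL$. Let $f\colon\P^1\to G$ be birational onto a curve of $L$-degree $\delta\in\{1,2\}$ not contained in $\Sing G$. Take distinct points $t_1,\dots,t_\delta\in\P^1$ and set $y_i:=f(t_i)$. Then this curve moves in $G$, with the $y_i$ fixed, in a family of dimension at least $\sum\mult_{y_i}G-\delta a+n-4$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The pullback of the tangent complex $[T_X|_G\to\MO_G(G)]$ has no $\mathbb H^2$, because its first cohomology sheaf has finite support. Thus the usual estimate applies (cf.\ \cite[II.1.3]{Kol96}).

(2) Blow up the points $(t_i,y_i)$ in $\P^1\times X$. On the strict transform of $\P^1\times G$, the graph of $f$ has anticanonical degree $2+\delta(n-1-a)+\sum(\mult_{y_i}G-n)$. Apply (1), and subtract $3-\delta$ for the automorphisms of $(\P^1,t_1,\dots,t_\delta)$.
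\end{proof}

\subsection{A local inequality}
Let $C$ be a smooth rational curve in a smooth projective variety, with normal bundle $N$ of rank $r\geq2$. The formal neighbourhood of $C$ is covered by two affine open sets, on each of which $C$ is defined by $r$ equations. Comparing these on the overlap gives a vector bundle with a section whose zero scheme is $C$.

Let $A$ be the completed local ring of the Hilbert scheme at $C$. Pulling back to the universal family and algebraizing, we get a vector bundle $\cN$ on $\P^1_A$ and a section $\sigma$. View $\P^j_A$ as the space of effective divisors $\xi$ of degree $j$ on $\P^1_A$. Then $\sigma$ induces a section $\sigma^{[j]}$ of the bundle with fibres $H^0(\cN|_\xi)$. It vanishes exactly at those $\xi$ that map into $C$.

\begin{lem}\label{l local}
Let $j\in\{1,2\}$. Assume that $\dim A=\chi(N)=j(r-1)$ and that $\sigma^{[j]}$ vanishes only over the closed point of $\Spec A$. Let $\epsilon_j$ be the degree of its localized top Chern class. Then $\epsilon_j\geq(-1)^j$. Moreover, if $j=1$ and $H^0(N(-1))\neq0$, then $\epsilon_1\geq0$.
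\end{lem}

\begin{proof}
Set $h:=h^0(N)$ and write $A=S/J$, where $S$ is a power series ring in $h$ variables. Choose a deformation of $N$ over $k[[u]]$ with generic fibre
\[
N_u=\MO(j-1)^{\oplus (r-j)}\oplus\MO(j-2)^{\oplus j}.
\]
Vector bundles on a curve are unobstructed. Hence this deformation and $\cN$ have a common extension to $\P^1_{S[[u]]}$, again denoted by $\cN$. Its cohomology is computed universally by a matrix $\phi\colon S[[u]]^{h}\to S[[u]]^{h^1(N)}$. Lift the vector representing $\sigma$ to $t\in S^h$. Since $\sigma$ identifies the tangent space of $A$ with $H^0(N)$, the entries of $t$ form a regular system of parameters of $S$.

We claim that the entries of $\phi t|_{u=0}$ generate $J$. By universality, the components of the obstruction in $H^1(N)\otimes J/\m_SJ$ to lifting the universal curve to $S/\m_SJ$ generate $J/\m_SJ$. Local lifts of the curve give local lifts of $\sigma$ with the same difference cocycle. The choice of a lift of the bundle does not matter here, because $\sigma$ vanishes modulo $\m_S$. So this class is the obstruction to lifting $\sigma$, which is $\phi t|_{u=0}$. This proves the claim.

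Thus $A_u:=S[[u]]/(\phi t)$ is a flat complete intersection over $k[[u]]$ with special fibre $A$, and $t$ extends $\sigma$ over $A_u$. The zero scheme of $\sigma^{[j]}$ on $\P^j_{A_u}$ is proper over $k[[u]]$. The number $\epsilon_j$ is the Euler characteristic of the Koszul complex, so we may compute it on the generic fibre.

There $t=0$ is a smooth point with tangent space $H^0(N_u)$. Since $H^0(N_u(-j))=0$, the zero scheme near this point is the reduced fibre $\P^j$, with excess bundle $H^1(N_u(-j))\otimes\MO_{\P^j}(-1)$ of rank $j$. It contributes $(-1)^j$. Over any other point $\sigma$ is nonzero, so the remaining zeros are isolated and contribute positively. Hence $\epsilon_j\geq(-1)^j$, with equality only if all zeros lie over $t=0$.

Suppose that $j=1$, $\epsilon_1=-1$ and $c:=h^0(N(-1))>0$. The cohomology of $\cN(-1)$ is computed by a matrix $\phi'\colon S[[u]]^c\to S[[u]]^{c+1}$. Multiplication by $q=(q_0,q_1)\in H^0(\MO(1))$ is represented in degree zero by a matrix $\iota(q)$, linear in $q$. Consider
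\[
B:=S[[u,y_1,\dots,y_c,q_0,q_1]]/(\phi'y,\ t-\iota(q)y).
\]
This is cut out by $h+c+1$ equations in a regular ring of dimension $h+c+3$. Its punctured spectrum is therefore connected, by Grothendieck's theorem \cite[XIII, Th\'eor\`eme 2.1]{SGA2}.

Over $B$ we have $\sigma=qy$. At a point with $q\neq0$, the section $\sigma$ has a zero, so $t=0$ and hence $y=0$. At a point with $y\neq0$, we thus have $q=t=0$, and then $u=0$ because $H^0(N_u(-1))=0$. So the punctured spectrum is the disjoint union of the nonempty closed sets $\{y=0\}$ and $\{q=u=0\}$. This is a contradiction.
\end{proof}

\section{Lines and conics}

\begin{notation}\label{n main}
Until the end of Subsection \ref{ss cubic}, $(X,L)$ is as in Theorem \ref{thmA} and $d:=L^n\geq3$. A \textit{line} (resp.\ \textit{conic}) is a rational curve of degree one (resp.\ two), parametrized by its normalization. Let $M$ be the space of stable maps of genus zero and degree one. Let $\pi\colon U\to M$ be the universal $\P^1$-bundle, $e\colon U\to X$ the evaluation, and $\psi:=\omega_{U/M}$. For $x\in X$, set $M_x:=e^{-1}(x)$, and let $C_x$ be the union of the lines through $x$.
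\end{notation}

We recall some standard facts from \cite{Kol96}. Since $2(n-1)>n+1$, lines cover $X$ and span its cone of curves. Only finitely many lines join two distinct points. Every component of $M$ has dimension at least $2n-4$, and $M$ is a local complete intersection where equality holds. The line bundle $\det\pi_*e^*L$ is ample on $M$, and its restriction to $M_x$ is $\psi$. On the ruled surface over a complete curve in $M$, the map $e$ contracts at most one curve. Finally, $X$ is rationally chain connected, so algebraically equivalent divisors are linearly equivalent.

\subsection{Picard number}

\begin{prop}\label{p rho}
If $\rho(X)\geq2$, then $X\simeq\P^2\times\P^2$.
\end{prop}

\begin{proof}
Take components $M^1,M^2$ of $M$ with distinct numerical classes $\ell_1,\ell_2$, where $M^1$ covers $X$. Let $C^i_x$ be the part of $C_x$ swept out by $M^i$. Curves in a set connected by chains of lines of $M^i$ are numerically proportional to $\ell_i$ \cite[IV.3.13.3]{Kol96}. So for $x$ in the locus of $M^2$, the sets $C^1_x$ and $C^2_x$, of dimension at least $n-2$, have finite nonempty intersection. Hence $n=4$, both are surfaces, and $M^2$ covers $X$.

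Let $\varphi_i$ be the almost holomorphic quotient by chains of lines of $M^i$ \cite[IV.4.16]{Kol96}. By the same argument, its general fibre $F_i$ is a surface. Let $S$ be the normalization of the reduced geometric generic fibre. By \cite[Theorem 1.1]{Tan18}, we have $-K_S\sim3L+C$ with $C$ effective, and $C=0$ only if the generic fibre is geometrically normal. The minimal resolution of $S$ has negative Kodaira dimension and carries no ruling, since a fibre would have anticanonical degree at least three. Hence $S\simeq\P^2$, $C=0$, and $F_i\simeq\P^2$.

The surface $F_1$ dominates the base of $\varphi_2$. So $\ell_1,\ell_2$ span $N_1(X)$, and $L\equiv H_1+H_2$ for the dual basis. For a general line $\lambda\subset F_1$, consider the closure of $\varphi_2^{-1}\varphi_2(\lambda)$. These divisors have no common point, as every $C^2_x\cap F_1$ is finite. Thus $H_1$ is semiample, and so is $H_2$. We may therefore take the $\varphi_i\colon X\to Y_i$ to be morphisms onto normal surfaces.

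The map $X\to Y_1\times Y_2$ is finite of degree $\kappa:=F_1\cdot F_2$. We get $H_1^2H_2^2=1/\kappa$ and $d=6/\kappa$, so $\kappa\leq2$. The integral divisor $G:=\varphi_2^*\varphi_{2*}\lambda$ is numerically $\kappa H_1$. By Riemann--Roch, $(K_X+2L+G)L^2G=\kappa-3$ is even. Hence $\kappa=1$, and $X\simeq Y_1\times Y_2\simeq F_2\times F_1$.
\end{proof}

From now until the end of Section \ref{s blowup}, we assume $\rho(X)=1$. Then every divisor is numerically an integral multiple of $L$.

\subsection{Lines}
Let $\Sigma\subset X$ be the set of points at which some line is singular, and set $\Xi:=\{y\in X\mid\dim M_y\geq n-2\}$.

\begin{lem}[cf.\ \cite{Keb02}]\label{l singular}
The singular lines form a family of dimension at most $n-1$, and only finitely many pass through a general point. The set $\Sigma$ is closed and $\Sigma\neq X$.
\end{lem}

\begin{proof}
Consider pairs of a line $\P^1\to X$ and a subscheme $\xi\subset\P^1$ of length two that maps to a reduced point $y$. They form a reduced scheme $T$, finite over $M$, with a morphism $y\colon T\to X$ whose image is $\Sigma$. The inclusion $y^*L\to\pi_*(L|_\xi)\simeq\pi_*L$ gives a section $\sigma$ of $U_T\to T$ with $L\sim\sigma+\pi^*y^*L$.

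If a curve $\Gamma\not\subset\sigma$ is contracted in $X$, then $y^*L\cdot\pi_*\Gamma=0$. So $\xi$ is contracted over $\pi(\Gamma)$, which forces $\Gamma\subset\xi$. Hence $U_T\to X$ is quasi-finite outside $\sigma\cup\xi$, and the assertions follow.
\end{proof}

\begin{nothing}\label{n cone}
Let $H_x:=L-E_x$ on $\Bl_xX$, where $E_x$ is the exceptional divisor. If $x\notin\Sigma$, then the $\P^1$-bundle over $M_x$ maps finitely to $\Bl_xX$, and $H_x$ pulls back to the pullback of the ample class $\psi$. This has three consequences.
\begin{enumerate}
\item[(a)] $H_x$ is nef on the strict transform of $C_x$. The only curves of $H_x$-degree zero there are the lines through $x$.
\item[(b)] On $\Bl_xX$, each line through $x$ meets only finitely many others.
\item[(c)] The tangent map $M_x\to E_x$ is finite.
\end{enumerate}
\end{nothing}

\begin{lem}\label{l dim}
\begin{enumerate}
\item Every component of $M$ covers $X$ and has dimension $2n-4$, and $\dim M_y\leq n-2$ for all $y$.
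\item We have $\dim\Xi\leq n-2$, and $e$ is flat over $X\setminus\Xi$.
\item If $y\in\Xi$, then $C_y$ is a prime divisor with $C_y\equiv L$, and $y\notin\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l big}, a variety $Y$ covered by lines through $y$ satisfies $\deg Y\leq\mult_yY$.

(1) Since $d>1$, we have $C_y\neq X$, so $\dim M_y\leq n-2$. A component of $M$ that does not cover $X$ sweeps out a divisor covered by the lines through its general point. This divisor would have degree $1<d$, which is impossible.

Suppose a component has dimension $2n-3$. The pairs of points joined by its lines form a symmetric divisor $Z\subset X\times X$. Write $Z_x\equiv aL$ for a general fibre. Then $\mult_xZ_x\geq da>2a$, so $Z$ has multiplicity greater than $2a$ along the diagonal. For two lines $\ell,\ell'$ that meet, $Z$ has bidegree $(a,a)$ on $\ell\times\ell'$, and hence contains $\ell\times\ell'$. Every line meets the ample divisor $Z_x$, hence meets a line through $x$, hence lies in $Z_x$. This is absurd.

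(2) This follows from (1), since $U$ is Cohen--Macaulay.

(3) Let $G\equiv aL$ be a prime divisor in $C_y$. By Lemma \ref{l deform}(2), $3a\leq da\leq\mult_yG\leq a+2$. So $a=1$ and equality holds throughout. Then $G$ contains every line through $y$, and $H_y$ is nef on its strict transform by Lemma \ref{l big}. Thus no line is singular at $y$.
\end{proof}

In particular, a general line, meaning a general point of a component of $M$, is smooth.

\begin{nothing}\label{n divisor}
Set $\beta:=\int_{M_x}\psi^{n-3}$ for $x\notin\Xi$. Let $V:=U\times_MU$, with evaluations $e_1,e_2$ and classes $h_i:=e_i^*L$. Define $s$ by
\[
e_{2*}e_1^*[\gamma]\equiv s(\deg\gamma)L\qquad\text{for every curve }\gamma.
\]
Then $sd^2=\int_Vh_1^{n-1}h_2^{n-1}$. Every component of $V$ has $h_1^nh_2^{n-2}=h_1^{n-2}h_2^n>0$, so it contributes positively to $s$ by the Khovanskii--Teissier inequality. In particular, the lines meeting any given curve sweep out at least a divisor.

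Let $\gamma\to X$ be the normalization of a curve not contained in $\Xi$. Then $M_\gamma:=\gamma\times_XU$ is a local complete intersection of pure dimension $n-2$. We call the marked point of a member of $M_\gamma$ its \textit{foot}. Let $P_\gamma:=\gamma\times_{X,e_1}V$ be the $\P^1$-bundle over $M_\gamma$, and $\tau\subset P_\gamma$ the section of feet. Then
\[
D_\gamma:=e_{2*}[P_\gamma]\equiv s(\deg\gamma)L
\]
is an effective divisor, to which every component of $M$ makes a nonzero contribution.
\end{nothing}

\subsection{Conics}
We say that a conic \textit{passes through} a subscheme $\xi$ of length two if some subscheme of $\P^1$ maps isomorphically onto $\xi$.

\begin{lem}\label{l bb}
Let $\xi\ni x$ have length two and let $w\notin\xi$. Assume that infinitely many conics pass through $\xi$ and $w$. If $\xi$ is reduced, then $x$ and $w$ are joined by a line. If $x\notin\Sigma$, then in any case $w$ lies on an integral curve $\Gamma$ with $\mult_x\Gamma\geq\deg\Gamma$.
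\end{lem}

\begin{proof}
Take a complete one-parameter family of stable maps marked at the points of $\xi\cup\{w\}$. The marked sections are contracted, so their conormal bundles have positive degree.

If $\xi=\{x,y\}$, the conormal bundle at $y$ is the class of the boundary divisor separating $y$ from $x$ and $w$. So some member contains a line through $x$ and $w$.

If $\xi$ is nonreduced, the derivative at the mark over $x$ takes values in a fixed line of $T_xX$. So it vanishes for some member. As $x\notin\Sigma$, this member is a conic singular at $x$, a double cover of a line, or a pair of lines through $x$.
\end{proof}

\begin{lem}\label{l conic}
There is an irreducible family $\cQ$ of conics, of dimension at least $3n-5$, whose general member is smooth and passes through two general points.
\end{lem}

\begin{proof}
Let $\ell$ be a general line, and let $\ell'$ be general in a component of $M_\ell$ that sweeps out a divisor. Such pairs depend on $3n-6$ parameters. Those with $\ell'$ singular depend on at most $(n-1)+(n-2)$, so $\ell'$ is smooth. The foot is either general in $X$ or in $\Xi$, so it is not in $\Sigma$. By (\ref{n cone})(b), $\ell\cup\ell'$ is an embedded curve with one node.

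Let $\cQ$ be a component of the space of stable maps containing all these pairs. It has dimension at least $3n-5$, while $\dim U\times_XU\leq3n-6$ by Lemma \ref{l dim}. So its general member is a smooth conic. The closure $\Theta\subset X\times X$ of the pairs of points on its members has dimension at least $2n-1$.

Suppose $\Theta\neq X\times X$, and take two general points $x,y$ on a general member. They are not joined by a line, as $\dim V=2n-2$. The members through $x$ and $y$ form a family of dimension at least $n-2$, with finitely many through a third point by Lemma \ref{l bb}. So they sweep out a prime divisor $G$, which is a component of both fibres $\Theta_x$ and $\Theta_y$. Hence $G$ is smooth at $x$ and $y$. Lemma \ref{l big} gives $\deg G\leq2<d$, a contradiction.
\end{proof}

Let $B_x$ be the intersection of all effective divisors $G\equiv aL$ with $\mult_xG>a$. It contains every integral curve $\Gamma$ with $\mult_x\Gamma\geq\deg\Gamma$. In particular $C_x\subset B_x$.

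\begin{lem}\label{l base}
Let $x$ be a general point.
\begin{enumerate}
\item $\mult_xG\leq2a$ for every effective divisor $G\equiv aL$.
\item $\dim B_x=n-2$. Hence, if an irreducible subset of $B_x$ contains a general member of a component of $M_x$, then it lies in the locus of that component.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from Lemma \ref{l conic}.

(2) Otherwise at most one prime divisor $G\equiv aL$ has $\mu:=\mult_xG>a$. A section of $mL$ of order $j>m$ at $x$ then vanishes along $G$ to order at least $(j-m)/(\mu-a)$. Since $\mu\leq2a$, its leading form is divisible by a fixed form of degree at least $2(j-m)$. So the leading forms of degree $j>m$ inject into the forms of degree $2m-j$. Summing over all $j\geq0$ gives $h^0(X,mL)\leq2\binom{m+n}{n}$, contradicting $d\geq3$.
\end{proof}

\begin{lem}\label{l two}
Let $x$ be general, and let $\xi\ni x$ be a subscheme of length two of a line. Let $\cK$ be an irreducible family of conics through $\xi$, and $\Lambda$ the closure of their union. Then one of the following holds.
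\begin{enumerate}
\item Infinitely many members pass through a general point of $\Lambda$, and $\Lambda\subset B_x$.
\item $\dim\cK\leq n-2$. If equality holds and $\xi=\{x,y\}$ is reduced, then $\Lambda\equiv L$, $\mult_x\Lambda+\mult_y\Lambda=4$, and every effective divisor $G\equiv L$ singular at $x$ equals $\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{l bb}, we may assume that finitely many members pass through a general point of $\Lambda$. As $d>2$, Lemma \ref{l big} gives $\Lambda\neq X$. So $\dim\cK\leq n-2$.

Assume equality and $\xi=\{x,y\}$. Write $\Lambda\equiv aL$ and $\mu:=\mult_x\Lambda+\mult_y\Lambda$. Lemma \ref{l big} gives $da\leq\mu$. Hence $\Lambda$ contains the line through $x$ and $y$, so the inequality is strict by the same lemma. Since $\Lambda\not\subset B_x$, the bound $n-2$ also holds for any irreducible family containing $\cK$. Thus $\mu\leq2a+2$ by Lemma \ref{l deform}(2). Therefore $a=1$ and $\mu=4$. A divisor $G\equiv L$ singular at $x$ contains $y$, and so contains every member of $\cK$.
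\end{proof}

\section{The blowup of a general line}\label{s blowup}

\begin{notation}
Let $\ell$ be a general line. Its normal bundle $N$ has rank $n-1$ and degree $n-3$. Set $\wh X:=\Bl_\ell X$, with exceptional divisor $E$, and $H:=L-E$. Set $D:=D_\ell$ and $\mu:=\mult_\ell D$. A hat denotes the strict transform on $\wh X$. Then
\[
H^n=d-3,\qquad K_{\wh X}+E\sim-(n-1)H,\qquad \mu H\equiv\wh D+(\mu-s)L.
\]
\end{notation}

\subsection{Bisecant lines}
Let $\gamma\not\subset\Xi$ be a smooth rational curve of degree $\delta$. Let $R_\gamma\subset\operatorname{Hilb}^2(U/M)$ be the scheme of pairs of a line and a subscheme of length two that maps into $\gamma$. Its preimage under the flat double cover $V\to\operatorname{Hilb}^2(U/M)$ is the scheme residual to $\tau$ in $e_2^{-1}(\gamma)\subset P_\gamma$. Let $2b(\gamma)$ be the degree of the residual intersection class \cite[Theorem 9.2]{Ful98}, whose normal bundle is $e_2^*N_\gamma(-\tau)$. An isolated point of $R_\gamma$ contributes its length to $b(\gamma)$.

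\begin{lem}\label{l count}
We have $b(\gamma)=\beta-\frac12s\delta(d-\delta)$.
\end{lem}

\begin{proof}
Set $\Psi:=\int_{M_\gamma}\psi^{n-2}$. On $P_\gamma$ we have $h_2=\tau+\psi+h_1$ and $\tau|_\tau=-\psi$. Hence
\[
s\delta d=\int_{P_\gamma}h_2^{n-1}=\sum_{i=0}^{n-2}\int_{M_\gamma}h_1^i(\psi+h_1)^{n-2-i}=\Psi+(n-1)\delta\beta.
\]
The residual intersection formula reads $s\delta^2=D_\gamma\cdot\gamma=\Psi+\beta\deg N_\gamma+2b(\gamma)$, and $\deg N_\gamma=(n-1)\delta-2$.
\end{proof}

\begin{prop}\label{p beta}
We have $\beta>s$.
\end{prop}

\begin{proof}
By Lemma \ref{l count}, it suffices to find $\gamma$ with $\delta\leq2$ and $b(\gamma)>0$.

Assume first that $\dim\Sigma\leq n-2$. As $e$ is flat over a neighbourhood of $\Sigma$, we have $\ell\cap\Sigma=\emptyset$. So every subscheme $\xi$ parametrized by $R_\ell$ embeds in $\ell$, and $H^0(\ell,L)\to\pi_*(L|_\xi)\simeq\pi_*L$ trivializes $\pi_*L$ on $R_\ell$. Hence $R_\ell$ has finite image in $M$. It consists of isolated points and of the plane over $[\ell]$. The latter contributes at least $1$ by Lemma \ref{l local} with $j=2$. Thus $b(\ell)>0$.

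Now assume that $\Sigma$ contains a divisor, and let $Q\in\cQ$ be general. Then $Q$ meets $\Sigma$, so $R_Q\neq\emptyset$.

We claim that $R_Q$ lies over finitely many points of $Q$. Otherwise, for general $x\in Q$, some line meets $Q$ in a subscheme $\xi\ni x$ of length two. Fix $x$, and let $Q$ vary in a component of the family of conics through $x$. This component covers $X$ and has dimension at least $2n-4$. The possible $\xi$ depend on $n-2$ parameters, and the nonreduced ones on $n-3$. Apply Lemma \ref{l two} to the conics with a given $\xi$. As $Q\not\subset B_x$, we are in case (2), with equality, and $\xi=\{x,y\}$ with $y$ general in a component of $C_x$. In particular $y$ is general in $X$, so $\mult_y\Lambda\leq2$ by Lemma \ref{l base}(1). Then $\Lambda$ is the unique divisor numerically equivalent to $L$ and singular at $x$. So it is independent of $Q$, although these conics cover $X$. This proves the claim.

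Along a curve in the residual scheme both marked sections are therefore contracted, so they coincide. Hence each positive-dimensional connected component is supported in some $M_y\subset\tau$. There $e_2^*N_Q(-\tau)\simeq\psi^{\oplus(n-1)}$. All contributions are thus positive, and $b(Q)>0$.
\end{proof}

\subsection{The multiplicity of $D$ along $\ell$}

\begin{prop}\label{p lower}
We have $\mu\geq\beta-1$. If $H^0(N(-2))\neq0$, then $\mu\geq\beta$.
\end{prop}

\begin{proof}
Take a general point $x\in\ell$ and a general complete intersection curve $\gamma$ through $x$. Then $\mu=(D\cdot\gamma)_x$. By the symmetry of $V$, this is the part of $P_\gamma\cdot\ell$ supported on the lines with foot $x$.

Each of these lines meets $\gamma$ only at $x$, and transversally. So $P_\gamma\to X$ lifts to $\Bl_\gamma X$ near them. The refined pullback of $[\ell]$ to $\Bl_\gamma X$ is $[\ell^\dagger]+[\lambda]$, where $\ell^\dagger$ is the strict transform and $\lambda$ is a line in the exceptional fibre $\P^{n-2}$ over $x$. The intersection of $P_\gamma$ with $\lambda$ is $\int_{M_x}\psi^{n-3}=\beta$.

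By (\ref{n cone})(b),(c) and the generality of the tangent direction of $\gamma$, the preimage of $\ell^\dagger$ on the lines with foot $x$ consists of the fibre $\ell$ and finitely many points. The normal bundle $N^\dagger$ of $\ell^\dagger$ has degree $-1$ and contains $N(-1)$. The deformation space of $\ell^\dagger$ is $M_\gamma$, of dimension $n-2=\chi(N^\dagger)$. Now apply Lemma \ref{l local} with $j=1$.
\end{proof}

\begin{prop}\label{p upper}
Assume that $H$ is big. Then the following hold.
\begin{enumerate}
\item $M$ is irreducible, $D$ is a prime divisor, and $\mu=s+1$.
\item $H^0(N(-2))=0$ and $\ell\cap\Xi=\emptyset$.
\item For general $x\in\ell$, no other line through $x$ meets $\ell$ on $\Bl_xX$.
\end{enumerate}
\end{prop}

\begin{proof}
There is a prime divisor $G\equiv aL$ with $\mult_\ell G>a$. It contains every line meeting $\ell$, so $D=mG$ for some $m\geq1$. Let $M'$ be the component of $M$ containing $\ell$. Every general $\lambda\in M'$ has such a divisor $G_\lambda$, and these are linearly equivalent. A \textit{ruling} of $G$ is a general member of a component of $M_\ell$ that sweeps out $G$. By (\ref{n divisor}), some ruling belongs to $M'$.

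\Step{1}{We have $\ell\cap\Xi=\emptyset$ and $\mult_\ell G=a+1$.}

Suppose $y\in\ell\cap\Xi$. As $\dim\Xi\leq n-2$, the line $\ell$ is general in an $(n-2)$-dimensional component of $M_y$. This component sweeps out $G$, which contradicts $\ell\subset\Sing G$. So $\ell\cap\Xi=\emptyset$, and the foot $x$ of a ruling is general on $\ell$. Lemma \ref{l deform}(2) gives $\mult_xG-a+n-4\leq\dim M_x=n-3$.

By flatness, a ruling together with its foot is a general point of a component of $U$. Hence every general pointed line of $M'$ is a ruling of some $G_\lambda$, with the marked point as foot.

\Step{2}{For general $x\in\ell$, no other line of $M'$ through $x$ meets $\ell$ on $\Bl_xX$.}

Suppose that $\ell_1$ does. By (\ref{n cone})(b), $(\ell_1,x)$ is also a general pointed line. So $\ell$ and $\ell_1$ are rulings of $G_\lambda$ and $G_{\lambda_1}$ for suitable $\lambda,\lambda_1\ni x$. A general member $G'$ of the linear system spanned by these two divisors is generically smooth along both lines, and $\mult_xG'\geq a+1$.

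On the effective divisor $G'-(a+1)E_x$ of $\Bl_xX$, each of the two lines has anticanonical degree one. By Lemma \ref{l deform}(1), their union deforms in an irreducible family of dimension at least $n-2$. By (\ref{n cone})(b), reducible deformations depend on at most $n-3$ parameters. So the general member is a conic with a double point at $x$. The locus of the family lies in $B_x$ and contains $\ell$, so it lies in $C_x$ by Lemma \ref{l base}(2). This contradicts (\ref{n cone})(a).

\medskip
Let $G^\circ\subset G$ be the open set of smooth points lying on only finitely many lines that meet $\ell$. Call a line \textit{good} if it meets $G^\circ$ and its strict transform has $E$-degree one. Rulings are good by (\ref{n cone})(b). Fix a ruling $\ell'\in M'$, with foot $x$.

\Step{3}{No other good line meets $\ell'$ on $\wh X$.}

Suppose that $\ell''$ does. Good lines have anticanonical degree two on $\wh G$. So $\wh\ell'\cup\wh\ell''$ deforms in $\wh G$ with at least $n$ parameters, and with at least $n-1$ if we require it to meet $E$ over $x$.

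A good line through $x$ meets at most a one-parameter family of good lines on $\wh X$. Indeed, finitely many pass through each of its points in $G^\circ$. At most a one-parameter family passes through each of the finitely many other points, where we use (\ref{n cone})(c) for the point on $E$. So the reducible deformations through $x$ depend on at most $n-2$ parameters.

We obtain an irreducible family $\cK_0$ of conics in $G$ through $x$, with $E$-degree two and $\dim\cK_0\geq n-1$, whose closed locus contains $\ell'$. As in Step 2, its general member $Q$ cannot be singular at $x$. Thus $Q$ passes through a subscheme $\xi\subset\ell$ of length two containing $x$. Fixing $\xi$ gives an irreducible family $\cK\ni Q$ of dimension at least $n-2$, and at least $n-1$ if $\xi$ is nonreduced. We apply Lemma \ref{l two}.

In case (2), we get $G=\Lambda\equiv L$. Since $G_{\ell'}\equiv L$ is singular at $x$, it equals $G$. This is impossible, because $G_{\ell'}$ is singular along $\ell'$ and $G$ is not.

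In case (1), the locus of $\cK_0$ lies in $B_x$. By Lemma \ref{l base}(2), it is contained in the union of the lines of $M'$ through $x$. Take a general $w\in Q$, so that $w\in G^\circ$. Let $W$ be the surface swept out by a one-parameter family of members of $\cK$ through $w$, and $W'$ its strict transform on $\Bl_xX$.

We show $H_x^2\cdot W'=0$. On a smooth model of the one-parameter family, $H_x$ is nef of degree one on the fibres. After contracting the fibre components of degree zero, it descends to a $\P^1$-bundle. It has degree zero on the two distinct sections given by $\xi$ and $w$. They cannot both have negative self-intersection, so $H_x^2=0$.

By (\ref{n cone}), $W$ is therefore swept out by lines of $M'$ through $x$, and $H_x$ defines a fibration on the normalization $S$ of $W'$. Its general fibre $F$ maps isomorphically onto a smooth line, and $H_x\equiv(\deg W)F$. A general conic of the family lifts to $S$ with $H_x$-degree one. So $\deg W=1$ and the base is rational. All fibres have $L$-degree one and hence are integral. Thus $S$ is a $\P^1$-bundle with the $(-1)$-section $E_x|_S$, and the normalization of $(W,L)$ is $(\P^2,\MO(1))$.

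The lift of $\xi$ spans a line in this plane. It is a line of $M'$ through $x$ containing $\xi$, so it is $\ell$ by Step 2. Then $w$ is joined by a line to every point of $\ell$, contradicting $w\in G^\circ$.

\Step{4}{Conclusion.}

Let $\wh P$ be the blowup of $P_\ell$ along $e_2^{-1}(\ell)$. It maps to $\wh X$ with image cycle $\wh D$. A general point of $\ell'$ is general in $G$, so its preimages lie on rulings. By Step 3, the fibre $\ell'\subset\wh P$ is a connected component of the preimage of $\wh\ell'$, and every other connected component lies over a point. The latter contribute nonnegatively to $\wh D\cdot\wh\ell'=-m$.

Lemma \ref{l local}, applied to $\wh\ell'\subset\wh X$ with $j=1$, now gives $m=1$ and $H^0(N_{\wh\ell'}(-1))=0$. Hence $H^0(N_{\ell'}(-2))=0$. The same holds for $\ell$, as both lines are general in $M'$. Since $m=1$, (\ref{n divisor}) shows $M=M'$. The rest follows from Steps 1 and 2.
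\end{proof}

\subsection{Nefness}

\begin{thm}\label{t nef}
The bundle $N^\vee(1)$ is globally generated and $H$ is nef.
\end{thm}

\begin{proof}
If $H^0(N(-2))\neq0$, then $\mu\geq\beta>s$ by Propositions \ref{p beta} and \ref{p lower}. Then $H$ is big, contradicting Proposition \ref{p upper}(2). So $N^\vee(1)$ is globally generated, and Lemma \ref{l big} applies to the ideal of $\ell$. As $H^n\geq0$, we may assume that $H$ is big and use Proposition \ref{p upper}.

Since $H^0(N(-2))=0$, the part of $R_\ell$ over a neighbourhood of $[\ell]\in M$ is the reduced fibre $\P^2$. It contributes $1$ to $b(\ell)$, as in the proof of Lemma \ref{l local}; we only use that it contributes at least $1$. Let $R'$ be the rest of $R_\ell$.

\Step{1}{$R'$ is finite, of length at most one.}

By Proposition \ref{p upper}(3), $R'$ lies over finitely many points of $\ell$. So a curve in $R'$ gives a complete curve in some $M_y$, $y\in\ell$, whose lines have derivative at $y$ in $T_y\ell$. As $\psi$ is ample, one of these derivatives vanishes. Thus $y\in\Sigma$.

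Since $\ell$ is general and $e$ is flat at $y$, the point $y$ is general in a divisorial component of $\Sigma$, and $\ell$ is general in a component of $M_y$. By Lemma \ref{l singular}, only finitely many lines are singular at $y$. The tangent map of $M_y$ is unramified at $\ell$, because $H^0(N(-2))=0$. So the direction of $\ell$ is general in a variety of dimension $n-3=\dim M_y$, and has finite preimage. This is a contradiction, so $R'$ is finite. By Lemma \ref{l count} and Proposition \ref{p lower},
\[
\operatorname{length}R'\leq b(\ell)-1\leq\mu-\tfrac12s(d-1)\leq1.
\]

\Step{2}{$R'$ is empty.}

Otherwise $R'$ is one reduced point, given by a line $\ell_1$. Its lift $f\colon\P^1\to\wh X$ has $E$-degree two and is infinitesimally rigid. So $h^0(f^*T_{\wh X})=3$ and $\deg f^*T_{\wh X}=3-n$. This forces $f$ to be an immersion with normal bundle $\MO(-1)^{\oplus(n-1)}$. Since $\deg f^*\wh D=-s-2$, the leading form of $\wh D$ along $f$ has degree at least $s+2$. Thus $\mult_{\ell_1}D\geq s+2$.

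The lines meeting $\ell_1$ therefore lie in $D$, and they cover it by (\ref{n divisor}). Take one that is not in $\Sing D$, meeting $\ell_1$ at $y$. Lemma \ref{l deform}(2) gives $y\in\Xi$. By Lemma \ref{l dim}(3), $D=C_y$ and $s=1$.

Let $\ell_2$ be a new general line. It avoids $\Xi$ and meets $C_y$ at a point $x$. Let $\gamma$ be a line through $x$ and $y$. The divisor $D_\gamma\equiv L$ contains $C_y$, so it equals $C_y$. A component of $M_\gamma$ containing $\ell_2$ dominates $\gamma$ by flatness. Its locus is not contained in $D_\gamma$, so it has dimension at most $n-2$. This locus is then already swept out by the members with foot $y$. Hence $\ell_2\subset C_y$, a contradiction.

\Step{3}{$H$ is nef.}

The ideal of $\ell$ pulls back to $\m\cdot\MO_{P_\ell}(-\tau)$, where $\m$ is the ideal of $[\ell]\in M$. After blowing up $\m$ on $M_\ell$, we get a $\P^1$-bundle that maps onto $\wh D$. The divisor $H$ is trivial on its fibres, and the section $\tau$ maps into $E$, where $H$ is nef. So $H|_{\wh D}$ is nef. Therefore $(s+1)H\equiv\wh D+L$ is nef.
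\end{proof}

\section{Proofs of the main theorems}

\subsection{Degree at least four}\label{ss four}

\begin{proof}[Proof of Theorem \ref{thmA} for $d\geq4$]
We first show that $X$ is $F$-split. By Proposition \ref{p rho}, we may assume $\rho(X)=1$. By Theorem \ref{t nef}, $H$ is nef and big, so $\wh D\equiv(s+1)H-L$ by Proposition \ref{p upper}. Take $\epsilon=1/(p^e-1)$ with $e\gg0$. Then
\[
-(K_{\wh X}+E+\epsilon\wh D)\equiv(n-1-\epsilon(s+1))H+\epsilon L
\]
is ample. The toric variety $E$ is globally $F$-regular, so $(E,\epsilon\wh D|_E)$ is $F$-split \cite[Corollary 6.1]{SS10}. Under these two conditions, inversion of adjunction \cite[Lemma 2.7]{CTW17} shows that $\wh X$ is $F$-split. Hence so is $X$.

Kodaira vanishing now gives Definition \ref{d dP}(3). It also gives $\chi(\MO_X)=1$ and $\chi(-mL)=0$ for $1\leq m\leq n-2$. Together with Serre duality and $L^n=d$, these values determine the Hilbert polynomial, and $h^0(X,L)=n+d-1$.
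\end{proof}

\subsection{Degree three}\label{ss cubic}

\begin{proof}[Proof of Theorem \ref{thmA} for $d=3$]
We have $\rho(X)=1$ by Proposition \ref{p rho}. By Theorem \ref{t nef}, $H$ is nef, with $H^n=0$ and $H^{n-1}L=2$. The divisor $-K_{\wh X}\sim(n-2)H+L$ is ample. Moreover $N^\vee(1)$ is $\MO(1)^{\oplus2}\oplus\MO^{\oplus(n-3)}$ or $\MO(2)\oplus\MO^{\oplus(n-2)}$. So $H|_E$ maps $E$ birationally onto a quadric $\overline E\subset\P^n$ of rank four or three.

\Step{1}{There is an almost holomorphic fibration $\wh X\dashrightarrow Y$ whose general fibre is an $H$-trivial $\P^1$, and $E$ has degree two over $Y$.}

Let $C$ be a smooth complete intersection curve for an ample class close to $H$. The Miyaoka--Mori theorem \cite[II.5.8]{Kol96} gives a rational curve of $H$-degree at most $2n(H\cdot C)/(-K_{\wh X}\cdot C)<1$ through each point of $C$. So $\wh X$ has a covering family of $H$-trivial curves. Let $\wh X\dashrightarrow Y$ be the quotient by chains of such curves, with $K(Y)$ algebraically closed in $K(\wh X)$. The divisor $H$ is numerically trivial on its general fibre $F$ \cite[IV.3.13.3, IV.4.16]{Kol96}.

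Since $E\equiv L$ on $F$, the divisor $E$ dominates $Y$. The birational map $E\to\overline E$ contracts every curve in $F\cap E$, so $F\cap E$ is finite and $\dim F=1$. The generic fibre is a regular curve with $-K\equiv E$ ample, hence a conic, on which $E$ has degree two. It is smooth, since otherwise the lines meeting $\ell$ would cover $X$.

\medskip
Let $\nu\colon X'\to\wh X$ be the normalization in $K(\wh X)\otimes_{K(Y)}K(E)$. It is a double cover. Over an open subset of $E$, the projection $X'\dashrightarrow E$ is a $\P^1$-bundle, with the diagonal $E'$ as a section.

\Step{2}{The induced map $X'\dashrightarrow\overline E$ is a morphism, and $\MO(1)$ pulls back to $H$.}

Let $g\colon X''\to E$ be the normalized graph. The line bundle $H-g^*(H|_E)$ is trivial on the generic fibre and canonically trivial on $E'$. So it is represented by a vertical Cartier divisor $\Delta$ with $\Delta|_{E'}=0$.

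Let $\Gamma\to X''$ be any curve through a general point, and let $S\to\Gamma$ be a resolution of the main component of $X''\times_E\Gamma$. As $H$ is nef, it has degree zero on every fibre component of $S$. So $\Delta|_S$ is a combination of full fibres. It vanishes on the section given by $E'$, hence is zero. In particular $\Delta|_\Gamma=0$ for all such $\Gamma$, and so $\Delta=0$.

\medskip
By \cite[Lemma A.1]{Kaw21} and \cite[Proposition 0.1.3]{CD89}, $\nu_*\MO_{X'}/\MO_{\wh X}$ is a line bundle $\MO(-T)$, and $X'$ is Gorenstein with $K_{X'}\sim K_{\wh X}+T$. Since $T\cdot F=0$, we have $T\equiv tH$. Intersecting with a line disjoint from $\ell$ shows $t\in\Z$.

\Step{3}{We have $t\geq1$.}

Suppose $t\leq0$. If $\nu$ is separable, its discriminant is a nonzero section of $2T$, so $\nu$ is \'etale. It then comes from a connected \'etale double cover of $X$. This cover has degree six, so it has $\chi(\MO)=1$ by Subsection \ref{ss four}. But $\chi(\MO)=2\chi(\MO_X)$ is even.

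So $\nu$ is inseparable and $p=2$. Differentiating its local equations gives a nonzero map $\MO(-2T)\to\Omega^1_{\wh X}$. The image of $F$ in $X$ is free. Its general deformation avoids $\ell$ and has $H$-degree two. Hence $t\geq0$, so $T\equiv0$ and $\chi(\MO_{X'})=2\chi(\MO_{\wh X})$. It suffices to show that $X'$ is $F$-split. Indeed, $X'$ is Gorenstein with $-K_{X'}$ ample, so this gives $\chi(\MO_{X'})=1$.

At a general point of $E'$, choose coordinates $z,u,y_1,\dots,y_{n-2}$ on $X'$ as follows. The function $z$ defines $E'$. The others are pulled back from $E$, where $u$ is a coordinate on $\ell$ and the $y_i$ are fibre coordinates for a splitting of $N^\vee(1)$. We can arrange that $H^0(E,H)$ contains $1,u,y_1,\dots,y_{n-2}$ and one of $uy_1$, $u^2$. Up to units, we then have these sections on $X'$:
\begin{itemize}
\item $z^2$ of $E$;
\item $y_i$ of $H$ and $u^2y_1$ of $2H$, by Step 2;
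\item for $m\gg0$, a section of $2mL$ congruent to $u^{2m}$ modulo $z$.
\end{itemize}
Set $v:=uy_1\cdots y_{n-2}$. Multiplying, we get a section $z^{6m}(v^{6m}+O(z))$ of
\[
m\bigl(3E+(6n-10)H+2L\bigr)\sim-6mK_{\wh X}-m(H+L).
\]
Choose $m$ large with $6m+2=2^e$. The difference between $(1-2^e)K_{X'}$ and this divisor is numerically $m(H+L)-K_{\wh X}$, and $H+L$ is ample. By Fujita's vanishing theorem, the difference has a section that is locally a unit times $zv$. The product is a section of $(1-2^e)K_{X'}$ whose expansion contains $(zv)^{2^e-1}$. The corresponding map $F^e_*\MO_{X'}\to\MO_{X'}$ sends $1$ to a nonzero constant (cf.\ \cite[Section 1.3]{BK05}). So $X'$ is $F$-split.

\Step{4}{$|H|$ is base point free.}

By Step 3, $h^0(\wh X,H-T)\leq1$. So a subspace of codimension at most one of $H^0(\overline E,\MO(1))\subset H^0(X',H)$ descends to $\wh X$. It does not define a birational map on $\overline E$, since $K(E)\not\subset K(\wh X)$. Hence it consists of the linear forms vanishing at a point $\theta\in\P^n$, and $\theta$ is not a smooth point of $\overline E$.

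If $\theta$ were in the vertex, the equation of $\overline E$ would give a relation $s_1s_2=s_3s_4$ among sections of $L$, with $s_1$ proportional to neither $s_3$ nor $s_4$. This is impossible, as all members of $|L|$ are prime divisors. So $\theta\notin\overline E$, and $|H|$ is free.

\Step{5}{Conclusion.}

By Step 4, $I_\ell\otimes\MO_X(L)$ is globally generated. Applying this to two disjoint general lines shows that $|L|$ is free. Let $\varphi\colon X\to\overline X$ be the induced finite morphism onto its image. It embeds $\ell$, and $\varphi^{-1}(\varphi(\ell))=\ell$ as schemes. Hence $\varphi$ is birational and $\deg\overline X=3$.

If $\overline X$ had codimension two in its span, it would be a variety of minimal degree. It would then be normal with rational curve sections, whereas $(X,L)$ has sectional genus one. So $\overline X$ is a cubic hypersurface. The conductor is linearly equivalent to $\varphi^*K_{\overline X}-K_X\sim0$, and therefore $X\simeq\overline X$. Conditions (2) and (3) of Definition \ref{d dP} hold for a cubic hypersurface.
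\end{proof}

\subsection{Smoothness of ladders}

\begin{lem}\label{l bertini}
Let $\varphi\colon Y\to\P^r$ be a morphism from a smooth variety. Assume that $d\varphi$ has rank at least $r-1$ everywhere, and that the locus where the rank is $r-1$ has dimension less than $r$. Then the preimage of a general hyperplane is smooth.
\end{lem}

\begin{proof}
The preimage of a hyperplane is singular at $y$ only if the hyperplane passes through $\varphi(y)$ and its tangent space is the image of $d\varphi_y$. So each critical point determines one hyperplane, and these do not fill the dual projective space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA} and \cite[Remark 1.2]{KT24}, $(X,L)$ is a del Pezzo variety. By \cite[Theorem 2.9]{KT24}, ladders exist and their members are del Pezzo varieties. Smooth del Pezzo varieties are $2$-quasi-$F$-split \cite[Theorem 6.2]{KT24}. By induction, it therefore suffices to show that a general member of $|L|$ is smooth.

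If $L^n\geq3$, then $L$ is very ample \cite[Proposition 2.10]{KT24}, and Bertini's theorem applies.

If $L^n=2$, then $|L|$ defines a separable double cover $X\to\P^n$ \cite[Theorem 2.11]{KT24}. Its fibres have length two, so the differential has rank at least $n-1$. Its critical locus has dimension at most $n-1$. Thus Lemma \ref{l bertini} applies.

If $L^n=1$, then $X$ is a sextic in $\P(1,\dots,1,2,3)$ \cite[Theorem 3.3]{KT24}. The base scheme of $|L|$ is a reduced point $P$, at which every member is smooth \cite[Lemma 2.4]{KT24}. The fibres of $X\setminus\{P\}\to\P^{n-1}$ are curves in $\A^2$, so the differential has rank at least $n-2$. All fibres are integral, as they have degree one. The general fibre is smooth by \cite[Theorem A(1)]{KT24}. Hence the critical locus has dimension at most $n-2$, and Lemma \ref{l bertini} applies again.
\end{proof}

\end{document}
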